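\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T5,T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Nguyen}{{\fontencoding{T5}\selectfont Nguy\~\ecircumflex n}}
\newcommand{\lampa}{\lambda\wp}
\newcommand{\lin}{\multimap}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Church}{\mathrm{Church}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\last}{\mathtt{last}}
\newcommand{\nxt}{\mathtt{next}}
\newcommand{\rev}{\mathtt{reverse}}
\newcommand{\lend}{{\triangleright}}
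\newcommand{\rend}{{\triangleleft}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{Affine Planar String-to-string Functions:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pradic and Price showed that the affine string-to-string functions of the
non-commutative $\lambda$-calculus are the first-order transductions. We give
a short proof from the logical definition of these transductions. To see that
a $\lambda$-term defines a first-order transduction, we erase all but two of
its output letters; their order can then be read off a finite aperiodic monoid
of terms. For the converse, we write every first-order transduction as a
composition of monotone register transducers, each of which is a one-line
$\lambda$-term. No diagrammatic semantics or two-way machines are involved.
The only results assumed are basic properties of $\beta$-reduction and the
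Ehrenfeucht--Fra\"iss\'e composition lemma for words.

\medskip\noindent\emph{Keywords:} ordered affine types, first-order
transductions, aperiodic monoids, Church encodings
\end{abstract}

\section{Introduction}

Typed $\lambda$-calculi computing on Church encodings tend to capture classes
from automata theory. Simple types give the regular languages, by a theorem of
Hillebrand and Kanellakis~\cite{HK}. \Nguyen{} and Pradic~\cite{NP} found that
the calculus $\lampa$, whose affine functions use their arguments at most once
and in order, gives the star-free languages. The corresponding statement for
functions was conjectured in~\cite{NP} and established by Pradic and Price.

\begin{theorem}[\cite{PP}]\label{thm:main}
A function $\Sigma^*\to\Gamma^*$ is affine $\lampa$-definable if and only if
it is a first-order transduction.
\end{theorem}

Their proof, the only one we know of, passes through several other
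characterizations. From left to right, it interprets terms in a poset-enriched
category of planar diagrams, and so obtains planar two-way transducers. These
are aperiodic by~\cite{NNP}, hence first-order by~\cite{CD}. From right to
left, it uses a factorization from~\cite{BDK}, which rests on the theory of
aperiodic streaming transducers~\cite{FKT}. It then needs the Krohn--Rhodes
theorem~\cite{KR}, an encoding of sequential transducers from~\cite{NP}, and a
second encoding for register transducers.

The proof given here cites none of these results. From left to right, the main
observation is that a first-order transduction only has to compare \emph{two}
output letters at a time. If all the other letters are replaced by the
identity, the rest of the input acts through a finite aperiodic monoid of
terms, and the comparison is therefore first-order. From right to left, we
keep in registers the maximal pieces of the output that come from the prefix
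read so far. There are boundedly many of them and they never change places,
which is the discipline that $\lampa$ imposes. Both directions use one lemma
on aperiodic monoids, which we prove by a single induction: products of
prefixes can be computed by repeatedly copying the letter at the last marked
position.

\paragraph{Plan of the paper}
Section~\ref{sec:background} recalls first-order transductions and $\lampa$,
and states the two standard facts that we assume.
Section~\ref{sec:tools} defines $\lampa$-definable functions, proves the lemma
on aperiodic monoids and encodes register transducers.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.
Section~\ref{sec:conclusion} discusses by-products and limitations.

\paragraph{Related work}
Most of the ingredients have precedents. The aperiodicity of the monoid of
terms (Lemma~\ref{lem:aperiodic}) is due to \Nguyen{} and
Pradic~\cite[\S3]{NP}, who used it for languages. Our proof is a condensed
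form of their induction on types, and our point is that the lemma already
suffices for functions. Studying a transduction by hiding part of its output
goes back to Boja\'nczyk's origin semantics~\cite{Origin}; see
also~\cite{BN}. The use of output blocks as registers is also
from~\cite{Origin}, and the factorization that we get from it is essentially
\cite[Lemma~4.8]{BDK}. Lemma~\ref{lem:cascade} is a form of the aperiodic
Krohn--Rhodes theorem, and its proof is a specialization of the holonomy
method of Zeiger and Eilenberg~\cite{Zeiger,Eilenberg}.
Lemmas~\ref{lem:compose} and~\ref{lem:shape} are routine and appear in some
form in~\cite{NP,PP}. The terms that encode register updates are those
of~\cite{PP}, which we iterate directly, without the extra continuation layer
used there. Lemma~\ref{lem:cascade-reg} plays the role of the encodings of
two-state transducers in~\cite{NP,NNP}. All of these are proved below.

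\section{Background}\label{sec:background}

\subsection{Logical preliminaries}

Alphabets are finite. First-order formulas over words quantify over positions,
and use the order $<$ and one unary predicate for each letter.

\begin{definition}\label{def:fot}
A \emph{first-order transduction} $f:\Sigma^*\to\Gamma^*$ is given by a finite
nonempty set $C$ and first-order formulas $\varphi_{c,b}(x)$ and
$\psi_{c,c'}(x,y)$, for $c,c'\in C$ and $b\in\Gamma$, which are evaluated in
the word $\lend w\rend$. A pair $(i,c)$ is an \emph{output position} with
label $b$ when $\varphi_{c,b}(i)$ holds, and $(i,c)\prec(j,c')$ when
$\psi_{c,c'}(i,j)$ holds. For every $w$, labels must be unique and $\prec$
must be a strict total order on the output positions. The word $f(w)$ lists
their labels in this order.
\end{definition}

This is the usual logical definition~\cite{FKT,CD}. The end markers are there
so that the empty word may have a nonempty image, as it may for two-way
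transducers and for $\lambda$-terms. On nonempty words they can be simulated
by enlarging $C$.

A finite monoid is \emph{aperiodic} if each element $m$ satisfies
$m^{n+1}=m^n$ for all large $n$. We call a morphism $h:A^*\to M$ aperiodic if
$M$ is finite and aperiodic. The \emph{$h$-profile} of a tuple of positions in
a word consists of their relative order (including equalities), their letters,
and the images under $h$ of the possibly empty factors before, between and
after them. For instance, the profile of $i$ in $a_1\dots a_n$ is
$(h(a_1\dots a_{i-1}),a_i,h(a_{i+1}\dots a_n))$.

\begin{proposition}[standard, see~\cite{Straubing}]\label{prop:ef}
For every finite set of first-order formulas over an alphabet $A$, there is an
aperiodic morphism $h:A^*\to M$ such that the truth of each formula at a tuple
of positions depends only on the $h$-profile of the tuple.
\end{proposition}

One takes for $M$ the quotient of $A^*$ by equivalence up to quantifier rank
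$r$, where $r$ bounds the ranks of the formulas, and plays the
Ehrenfeucht--Fra\"iss\'e game on each factor separately.

\subsection{The planar $\lambda$-calculus $\lampa$}

Types are built from a base type $o$ with an affine arrow $\lin$ and an
unrestricted arrow $\to$. In a judgement $\Psi;\Delta\vdash t:\tau$, the
variables of $\Psi$ are unrestricted, while $\Delta$ is an \emph{ordered} list
of affine variables. The rules are those of~\cite{PP}:
\[
\frac{(x:\tau)\text{ occurs in }\Psi\text{ or in }\Delta}
     {\Psi;\Delta\vdash x:\tau}
\qquad
\frac{\Psi;\Delta,x:\tau\vdash t:\sigma}
     {\Psi;\Delta\vdash\lambda x.t:\tau\lin\sigma}
\qquad
\frac{\Psi;\Delta\vdash t:\tau\lin\sigma\quad\Psi;\Delta'\vdash u:\tau}
     {\Psi;\Delta,\Delta'\vdash t\,u:\sigma}
\]
\[
\frac{\Psi,x:\tau;\Delta\vdash t:\sigma}
     {\Psi;\Delta\vdash\lambda x.t:\tau\to\sigma}
\qquad
\frac{\Psi;\Delta\vdash t:\tau\to\sigma\quad\Psi;\cdot\vdash u:\tau}
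     {\Psi;\Delta\vdash t\,u:\sigma}
\]
A type, or a typed term, is \emph{purely affine} if $\to$ does not occur in
the type, respectively in the typing derivation. We write $\tau[\kappa]$ for
$\tau$ with every $o$ replaced by $\kappa$, and $I$ for $\lambda z.z$. Normal
means $\beta$-normal. The following facts are used without further mention.

\begin{proposition}[standard, see~\cite{NP}]\label{prop:meta}
Typing is preserved by inserting unused variables anywhere in a context, by
replacing $o$ with a type throughout a judgement, and by $\beta$-reduction. It
is also preserved by substituting a term $u$ for a variable $x$ of the same
type: if $x$ is affine, the affine context of $u$ takes the place of $x$, and
otherwise that context must be empty. Every typed term has a normal form, and
each $\beta\eta$-class contains at most one term without $\beta$- or
$\eta$-redexes.
\end{proposition}

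\section{Definable functions, cascades and registers}\label{sec:tools}

\subsection{Definable string-to-string functions}

For an alphabet $\Gamma=\{b_1,\dots,b_k\}$, let $\underline\Gamma$ be the
context $b_1:o\lin o,\dots,b_k:o\lin o,\epsilon:o$. For a word
$w=w_1\dots w_n$ over $\Gamma$, put
\[
\underline w=w_1\,(\dots(w_n\,\epsilon)),\qquad
\Church(w)=\lambda b_1\dots b_k\,\epsilon.\,\underline w,\qquad
\Str_\Gamma=\underbrace{(o\lin o)\to\dots\to(o\lin o)}_{k}\to o\to o .
\]
The normal terms $\underline\Gamma;\cdot\vdash t:o$ are exactly the terms
$\underline w$, and distinct words give terms that are not
$\beta\eta$-equivalent.

\begin{definition}\label{def:definable}
A function $f:\Sigma^*\to\Gamma^*$ is \emph{affine $\lampa$-definable}, or
\emph{definable} for short, if there are a purely affine type $\kappa$ and a
closed term $\mathtt f:\Str_\Sigma[\kappa]\lin\Str_\Gamma$ such that
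$\mathtt f\,\Church(w)=_{\beta\eta}\Church(f(w))$ for all $w\in\Sigma^*$.
\end{definition}

\begin{lemma}\label{lem:compose}
Definable functions are closed under composition.
\end{lemma}
\begin{proof}
Let $\mathtt f:\Str_\Sigma[\kappa]\lin\Str_\Gamma$ and
$\mathtt g:\Str_\Gamma[\kappa']\lin\Str_\Pi$. Replacing $o$ by $\kappa'$ in
the typing of $\mathtt f$ shows that $\lambda s.\,\mathtt g\,(\mathtt f\,s)$
has type $\Str_\Sigma[\kappa[\kappa']]\lin\Str_\Pi$.
\end{proof}

\begin{lemma}\label{lem:shape}
If $f$ is definable, there are purely affine terms $d_\lend:\kappa\lin o$,
$d_a:\kappa\lin\kappa$ for $a\in\Sigma$, and $d_\rend:\kappa$, all in the
context $\underline\Gamma;\cdot$, such that for every $w=w_1\dots w_n$,
\[
\underline{f(w)}=_{\beta\eta}d_\lend\,(d_{w_1}\,(\dots(d_{w_n}\,d_\rend))).
\]
\end{lemma}
\begin{proof}
Let $\underline\Gamma;\,s:\Str_\Sigma[\kappa]\vdash t:o$ be the normal form of
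$\mathtt f\,s\,b_1\dots b_k\,\epsilon$. The variable $s$ occurs at most once.
It is the only variable of the context whose type is not purely affine, and
all its argument types are purely affine. A normal term is an abstraction or
a variable applied to normal terms. So, descending from the root of $t$, all
bodies of abstractions and all arguments have purely affine types, all
abstractions are affine, and $s$ receives at least $|\Sigma|+1$ arguments.

Call these first arguments $d_a$, for $a\in\Sigma$, and $d_\rend$. They are
passed by the rule for $\to$, so their context is $\underline\Gamma;\cdot$.
Replace the subterm $s\,(d_a)_{a\in\Sigma}\,d_\rend$ by an affine variable
$x:\kappa$, which takes the place of $s$ in the contexts, and let $d_\lend$ be
the abstraction of the result over $x$. Substituting $\Church(w)$ for $s$ in
$t$ gives the equation. If $s$ does not occur, take $d_\lend=\lambda x.t$,
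$d_a=I$, and a term $\lambda y_1\dots y_m.\epsilon$ of type $\kappa$ for
$d_\rend$.
\end{proof}

\subsection{Cascades}

For $P\subseteq A$, the function $\last_P:A^*\to(A\times(P\cup\{\bot\}))^*$
annotates each position with the last letter from $P$ that occurs strictly
before it, or with $\bot$ if there is none. In particular $\last_A$ annotates
each position with the previous letter. A \emph{cascade} is a composition of
letter-to-letter morphisms and functions $\last_P$, over any alphabets.

\begin{lemma}\label{lem:cascade}
For every aperiodic morphism $h:A^*\to M$, some cascade annotates each
position $i$ of each word $a_1\dots a_n$ with $h(a_1\dots a_i)$.
\end{lemma}
\begin{proof}
For $m\in M$, $S\subseteq M$ and $u\in A^*$, write $m\cdot u=m\,h(u)$ and
$S\cdot u=\{m\cdot u\mid m\in S\}$. Define
\[
\rk(S)=\bigl(|S|,\ |\{S\cdot u\mid u\in A^*\}|\bigr),
\]
and order ranks lexicographically. Neither component increases when we pass
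from $S$ to $S\cdot u$, so $\rk(S\cdot u)\le\rk(S)$. We claim:
\begin{quote}
$(*)$\quad If $\rk(S)=\rk(S')$, then all words $u$ with $S\cdot u=S'$ induce
the same map $S\to S'$.
\end{quote}
Indeed, suppose that there is such a word. Every set reachable from $S'$ is
reachable from $S$, and by equality of ranks the converse holds too. Fix $v$
with $S'\cdot v=S$. As $|S|=|S'|$, it induces a bijection $S'\to S$. If
$S\cdot u=S'$, then $uv$ permutes $S$, and by aperiodicity this permutation is
the identity. So $u$ induces the inverse of the bijection given by $v$, which
proves $(*)$.

A \emph{cover} of $a_1\dots a_n$ is a sequence of subsets $S_0=\{1\}$,
$S_1,\dots,S_n$ of $M$ with $S_{i-1}\cdot a_i\subseteq S_i$ for all $i\geq1$.
It satisfies $h(a_1\dots a_i)\in S_i$, so it is enough to find a cascade that
annotates every word with a cover by singletons. We start with $S_i=M$ for
$i\ge1$. Suppose that a cascade computes covers, and that the largest rank
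$\rho$ it ever uses is not the rank of a singleton. We construct a cascade
computing covers whose ranks are all below $\rho$. As there are finitely many
ranks, this will prove the lemma.

Call $i$ \emph{marked} if $\rk(S_{i-1}\cdot a_i)<\rho$; position $1$ is
marked. Put $T_0=\{1\}$ and
\[
T_i=\begin{cases}
S_{i-1}\cdot a_i&\text{if $i$ is marked,}\\
T_{i-1}\cdot a_i&\text{otherwise.}
\end{cases}
\]
By induction on $i$, we have $T_{i-1}\cdot a_i\subseteq T_i\subseteq S_i$ and
$\rk(T_i)<\rho$. So $(T_i)$ is a cover with smaller ranks, and it remains to
compute it.

If $i$ is unmarked, then $\rho\le\rk(S_{i-1}\cdot a_i)\le\rk(S_{i-1})\le\rho$.
Moreover $S_i$ contains $S_{i-1}\cdot a_i$ and has rank at most $\rho$, so it
cannot have more elements. Thus $S_i=S_{i-1}\cdot a_i$, and both $S_{i-1}$ and
$S_i$ have rank $\rho$. Let $j$ be the last marked position before $i$, and
$u=a_{j+1}\dots a_i$. Applying this to $j+1,\dots,i$ gives $S_i=S_j\cdot u$
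and $\rk(S_j)=\rk(S_i)$. Since $T_i=T_j\cdot u$ and $T_j\subseteq S_j$, it
follows from $(*)$ that $T_i$ is a function of $(S_j,T_j,S_i)$.

We therefore extend the cascade as follows. Annotate each position with the
previous letter. Position $i$ now carries $S_{i-1}$ (with $\bot$ standing for
$\{1\}$), so its letter tells whether it is marked and, if it is, the value of
$T_i$. Next apply $\last_P$, where $P$ is the set of letters of marked
positions. Now $T_i$ is a function of the letter at $i$ in all cases, and a
letter-to-letter morphism finishes the job.
\end{proof}

We obtain the converse of Proposition~\ref{prop:ef}, which is the classical
theorem of Sch\"utzenberger, McNaughton and Papert~\cite{Sch,MP}.

\begin{corollary}\label{cor:profile}
If $h$ is aperiodic, every property of $k$-tuples of positions that depends
only on their $h$-profile is first-order definable.
\end{corollary}
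\begin{proof}
The letter that a cascade puts at position $x$ is first-order definable: this
is clear for the basic functions, and formulas can be substituted into one
another. Looking at the last position in Lemma~\ref{lem:cascade}, and treating
the empty word separately, we get a sentence defining each language
$h^{-1}(m)$. Relativizing these sentences to intervals defines each of the
finitely many profiles.
\end{proof}

\subsection{Monotone register transducers}

Fix registers $x_1,\dots,x_N$. A word over $\Gamma\cup\{x_1,\dots,x_N\}$ is
\emph{monotone} if the registers occur in it with strictly increasing indices.
An \emph{update} is a tuple $(v_1,\dots,v_N)$ of such words whose
concatenation is monotone. It stands for the simultaneous assignment
$x_1:=v_1,\dots,x_N:=v_N$.

\begin{definition}
A \emph{monotone register transducer} consists of an update for each letter of
$\Sigma$ and a monotone word $v_{\mathrm{out}}$. It starts with empty
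registers, performs the updates of the input letters from left to right, and
returns the value of $v_{\mathrm{out}}$.
\end{definition}

\begin{example}\label{ex:basic}
With one register and $v_{\mathrm{out}}=x_1$, the updates $x_1:=a\,x_1$
compute $\rev$, and the updates $x_1:=x_1\,g(a)$ compute a morphism $g$. With
$x_1:=x_1\,a$ and $v_{\mathrm{out}}=\lend x_1\rend$, we get
$w\mapsto\lend w\rend$.
\end{example}

\begin{lemma}\label{lem:cascade-reg}
Every cascade is a composition of monotone register transducers.
\end{lemma}
\begin{proof}
Let $\nxt_P$ annotate each position with the first letter from $P$ strictly
after it, or with $\bot$. Since $\last_P=\rev\circ\nxt_P\circ\rev$, it
suffices to compute $\nxt_P$. Take a register $x$, followed by registers $y_p$
for $p\in P\cup\{\bot\}$ in any order. On reading $a$, perform for all $p$
\[
x:=x,\quad y_p:=y_p\,(a,p)\quad\text{if }a\notin P,
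\qquad\qquad
x:=x\,y_a,\quad y_p:=(a,p)\quad\text{if }a\in P.
\]
These updates are monotone. They maintain the invariant that $x\,y_p$ is the
correct annotation of the prefix read so far, assuming that the next letter
from $P$ will be $p$. So we take $v_{\mathrm{out}}=x\,y_\bot$.
\end{proof}

\begin{lemma}\label{lem:encode}
Every monotone register transducer computes a definable function.
\end{lemma}
\begin{proof}
View the registers as affine variables of type $o\lin o$. For a monotone word
$v=e_1\dots e_l$, let $\code v=\lambda z.\,e_1\,(\dots(e_l\,z))$. It has type
$o\lin o$ in any affine context that lists the registers of $v$ in increasing
order. Let $\kappa=(o\lin o)\lin\dots\lin(o\lin o)\lin o$, with $N$ arguments.
If $(v_1,\dots,v_N)$ is the update of the letter $a$, put
\[
d_a=\lambda F\,x_1\dots x_N.\;F\,\code{v_1}\dots\code{v_N}\ :\ \kappa\lin\kappa,
\qquad
d_{\mathrm{out}}=\lambda x_1\dots x_N.\;\code{v_{\mathrm{out}}}\,\epsilon\ :\ \kappa .
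\]
The term $d_a$ is well typed because, by monotonicity, the list
$x_1,\dots,x_N$ can be cut into $N$ consecutive intervals of which the $l$-th
contains the registers of $v_l$.

If the update of $a$ turns the register contents $(r_1,\dots,r_N)$ into
$(r'_1,\dots,r'_N)$, then $d_a\,F\,\code{r_1}\dots\code{r_N}$ reduces to
$F\,\code{r'_1}\dots\code{r'_N}$. The empty word is coded by $I$. Hence
$d_{w_1}\,(\dots(d_{w_n}\,d_{\mathrm{out}}))\,I\dots I$ performs the updates
of $w_1,\dots,w_n$ in this order and reduces to $\underline{f(w)}$, where $f$
is the function computed. So $f$ is defined by
\[
\lambda s.\,\lambda b_1\dots b_k\,\epsilon.\;
s\,(d_a)_{a\in\Sigma}\,d_{\mathrm{out}}\,I\dots I
\ :\ \Str_\Sigma[\kappa]\lin\Str_\Gamma.\qedhere
\]
\end{proof}

\section{Equivalence between first-order transductions and $\lampa$}
\label{sec:main}

We can now prove the main result.

\begin{mainagain}
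A function $\Sigma^*\to\Gamma^*$ is affine $\lampa$-definable if and only if
it is a first-order transduction.
\end{mainagain}

Subsections~\ref{sec:monoid} and~\ref{sec:sound} treat the implication from
left to right, and Subsection~\ref{sec:complete} treats its converse.
Throughout, $A=\Sigma\cup\{\lend,\rend\}$, and for an input $w$ we write
$\lend w\rend=a_1\dots a_n$.

\subsection{The monoid of terms without output letters}\label{sec:monoid}

In this subsection all types are purely affine and the unrestricted context is
$\epsilon:o$, which we leave implicit. We call a term closed if it has no free
variable other than $\epsilon$. Let $\End(\kappa)$ be the monoid of closed
terms of type $\kappa\lin\kappa$ modulo $\beta\eta$, with the product
$t\circ t'=\lambda x.\,t\,(t'\,x)$.

If $\Delta\vdash t:\tau_1\lin\dots\lin\tau_m\lin o$, then normalizing
$t\,y_1\dots y_m$ gives
\begin{equation}\label{eq:head}
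t=_{\beta\eta}\lambda y_1\dots y_m.\;z\,u_1\dots u_k .
\end{equation}
Here either $z=\epsilon$ and $k=0$, or $z$ is a variable of the list
$\Delta,y_1,\dots,y_m$. That list is cut into consecutive intervals, which are
the contexts of $z,u_1,\dots,u_k$ in this order.

\begin{lemma}\label{lem:aperiodic}
The monoid $\End(\kappa)$ is finite and aperiodic.
\end{lemma}
\begin{proof}
For finiteness, we show that there are finitely many $\beta\eta$-classes of
terms $\Delta\vdash t:\tau$, by induction on the number of occurrences of $o$
in $\Delta$ and $\tau$. In~\eqref{eq:head} there are finitely many choices for
$z$ and for the intervals. The type of $u_i$ is a proper part of the type of
$z$, and the context of $u_i$ omits $z$. So the induction hypothesis applies
to each $u_i$.

For aperiodicity, we use induction on $\kappa=\tau_1\lin\dots\lin\tau_m\lin o$.
Write $t\in\End(\kappa)$ as $\lambda x\,y_1\dots y_m.\,z\,u_1\dots u_k$. If
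$z\neq x$, then $x$ is unused: either $z=\epsilon$ and $k=0$, or the context of
$z$ is an initial interval containing some $y_j$, and hence $x$. In this case
$t^2=t$.

Suppose now that $z=x$, so that $k=m$. By weakening, we may assume that the
contexts $\Delta_1,\dots,\Delta_m$ of $u_1,\dots,u_m$ cut up the whole list
$y_1,\dots,y_m$. Setting $p(j)=i$ when $y_j\in\Delta_i$ defines a
nondecreasing map $p$ from $\{1,\dots,m\}$ to itself. Each sequence
$j,p(j),p^2(j),\dots$ is monotone, so $p^m(j)$ is a fixed point of $p$. Let
$\theta$ be the simultaneous substitution $y_i\mapsto u_i$. By induction on
$n$,
\[
t^n=_{\beta\eta}\lambda x\,y_1\dots y_m.\;x\;\theta^n(y_1)\dots\theta^n(y_m),
\]
and $\theta^n(y_i)$ has type $\tau_i$ in the context formed by the $y_j$ with
$p^n(j)=i$. It suffices to show that each sequence $(\theta^n(y_i))_n$ is
eventually constant modulo $\beta\eta$.
\begin{itemize}
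\item If $p(i)\ne i$, then $i$ is not in the image of $p^m$. So
$c_i=\theta^m(y_i)$ is closed, and $\theta^n(y_i)=c_i$ for all $n\ge m$.
\item If $p(i)=i$, then $\Delta_i$ consists of $y_i$ and of variables $y_j$
with $p(j)\neq j$. Substituting $c_j$ for each of the latter in $u_i$, and
abstracting over $y_i$, gives an element $g$ of $\End(\tau_i)$. For $n\ge m$,
we have $\theta^{n+1}(y_i)=\theta^n(u_i)=_\beta g\;\theta^n(y_i)$. Hence
$\theta^{m+l}(y_i)=_{\beta\eta}g^l\;\theta^m(y_i)$, and the powers of $g$ are
eventually constant by the induction hypothesis.\qedhere
\end{itemize}
\end{proof}

\subsection{From $\lampa$ to first-order transductions}\label{sec:sound}

\begin{theorem}\label{thm:sound}
Every definable function is a first-order transduction.
\end{theorem}
\begin{proof}
Let $f$ be definable, and take terms $(d_a)_{a\in A}$ as in
Lemma~\ref{lem:shape}. Let $C$ be the set of all occurrences of letters of
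$\Gamma$ in these terms; we may add an unused element to make it nonempty.
Given $w$, form the term $d_{a_1}\,(\dots(d_{a_{n-1}}\,d_{a_n}))$, and replace
the occurrence $c$ inside its $i$-th term $d_{a_i}$ by a fresh unrestricted
variable $(i,c):o\lin o$. Call the result $t_w$. Its normal form is
$\underline W$ for some word $W$ over the pairs $(i,c)$. All bound variables
of $t_w$ are affine, so reduction duplicates nothing, and no pair occurs twice
in $W$. Substituting the original letters back shows that $f(w)$ is obtained
from $W$ by replacing each $(i,c)$ with the letter at $c$.

We take the pairs occurring in $W$ as output positions, with these labels and
in the order of $W$. It remains to see that, for fixed $c$ and $c'$, the
properties ``$(i,c)$ occurs in $W$'' and ``$(i,c)$ occurs before $(j,c')$ in
$W$'' are first-order.

Let $\bar d_a$ be $d_a$ with every letter of $\Gamma$ replaced by $I$. Define
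$h:A^*\to\End(\kappa)$ by $h(a)=\bar d_a$ for $a\in\Sigma$ and
$h(\lend)=h(\rend)=1$. This morphism is aperiodic by
Lemma~\ref{lem:aperiodic}. In $t_w$, substitute $I$ for all pairs except
$(i,c)$ and $(j,c')$, which may be equal. Substitution preserves
$\beta$-equivalence, so the normal form of the new term spells $W$ with all
other pairs deleted. This is enough to decide both properties.

In the new term, each position $l\notin\{i,j\}$ contributes $\bar d_{a_l}$.
For example, if $1<i<j<n$, the term is $\beta\eta$-equivalent to
\[
\bar d_\lend\,\Bigl(h(a_1\dots a_{i-1})\,\bigl(d'\,\bigl(h(a_{i+1}\dots a_{j-1})\,
(d''\,(h(a_{j+1}\dots a_n)\,\bar d_\rend))\bigr)\bigr)\Bigr),
\]
where $d'$ is $d_{a_i}$ with only the occurrence $c$ kept, and $d''$ is
$d_{a_j}$ with only $c'$ kept. If $j<i$, the two roles are exchanged. If
$i=j$, a single term keeps both occurrences. If $i$ or $j$ carries an end
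marker, its term replaces $\bar d_\lend$ or $\bar d_\rend$. In every case the
$\beta\eta$-class of the new term is determined, up to the names of the kept
variables, by $c$, $c'$ and the $h$-profile of $(i,j)$. Both properties are
thus first-order by Corollary~\ref{cor:profile}.
\end{proof}

\subsection{From first-order transductions to $\lampa$}\label{sec:complete}

By Lemmas~\ref{lem:compose} and~\ref{lem:encode}, the following statement
completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:complete}
Every first-order transduction is a composition of monotone register
transducers.
\end{theorem}
\begin{proof}
Let $f$ be given as in Definition~\ref{def:fot}, and let $h:A^*\to M$ be the
morphism that Proposition~\ref{prop:ef} provides for its formulas. For
$0\le i\le n$, say that an output position $(j,c)$ is \emph{$i$-old} if
$j\le i$. An \emph{$i$-block} is a maximal nonempty $\prec$-interval of
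$i$-old output positions. We number the $i$-blocks in the order $\prec$.

\emph{There are at most $N=|C|\,|A|\,|M|^2$ $i$-blocks.} Associate with an
$i$-old position $(j,c)$ the tuple
\[
\bigl(c,\ h(a_1\dots a_{j-1}),\ a_j,\ h(a_{j+1}\dots a_i)\bigr).
\]
For a given $l>i$, this tuple determines the profile of $(j,l)$. So two
$i$-old positions with the same tuple lie on the same side of every output
position that is not $i$-old. They are therefore in the same block.

\emph{Blocks evolve by updates.} For $i\geq 1$, call \emph{items} the
$(i-1)$-blocks and the single output positions of the form $(i,c)$. The items
are intervals and partition the $i$-old positions, so each $i$-block is a
sequence of items. Let $v_l$ list the items of the $l$-th $i$-block in order,
writing $x_k$ for the $k$-th $(i-1)$-block and writing its label for a
position $(i,c)$. If there is no $l$-th $i$-block, let $v_l$ be empty. Since
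blocks are numbered in order, $U_i=(v_1,\dots,v_N)$ is an update. It contains
at most $|C|$ letters, so it belongs to a finite set $\mathcal U$ that does not
depend on $w$. By induction on $i$, performing $U_1,\dots,U_i$ on empty
registers leaves in $x_l$ the labels of the $l$-th $i$-block, or the empty
word if there is no such block. For $i=n$, this gives $x_1=f(w)$. Thus the
monotone register transducer with input alphabet $\mathcal U$ that executes
each input letter and returns $x_1$ maps $U_1\dots U_n$ to $f(w)$.

\emph{The update $U_i$ is first-order definable from $i$.} A quantifier over
output positions amounts to a quantifier over input positions and a finite
disjunction or conjunction over $C$. An output position $q$ lies in the $k$-th
$i$-block if and only if it is $i$-old and there are exactly $k$ positions
$q'\preceq q$ that are $i$-old and have no $i$-old immediate predecessor. For
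fixed $k$ this is a first-order condition, and the same holds for
$(i-1)$-blocks. Name the items by their indices $k\le N$ and $c\in C$. Finitely
many formulas with the free variable $i$ then express which items exist, how
they are ordered, which $i$-block contains each of them, and the labels of the
positions $(i,c)$. These data determine $U_i$.

By Proposition~\ref{prop:ef}, there is therefore an aperiodic morphism $g$
such that $U_i$ is a function of
$(g(a_1\dots a_{i-1}),a_i,g(a_{i+1}\dots a_n))$. So we can compute
$U_1\dots U_n$ from $w$ in four steps.
\begin{enumerate}
\item Add the end markers.
\item Annotate each position $i$ with $g(a_1\dots a_{i-1})$, using
Lemma~\ref{lem:cascade} followed by the annotation with the previous letter.
\item Annotate it with $g(a_{i+1}\dots a_n)$: reverse the word, proceed as in
step~2 with the opposite monoid, which is also aperiodic, and reverse again.
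Earlier annotations are carried along and ignored by the morphism.
\item Apply the letter-to-letter morphism that produces $U_i$.
\end{enumerate}
Each step is a composition of monotone register transducers, by
Example~\ref{ex:basic} and Lemma~\ref{lem:cascade-reg}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that definable functions are first-order transductions, that
these are compositions of monotone register transducers, and that such
compositions are definable. All three classes are therefore equal. The order
on affine contexts matters at two places: it makes the map $p$ of
Lemma~\ref{lem:aperiodic} nondecreasing, and it is respected by the blocks of
Theorem~\ref{thm:complete}.

\subsection{Discussion on variations: dropping planarity}

If the exchange rule is added to the calculus, the finiteness half of
Lemma~\ref{lem:aperiodic} still holds, with sublists in place of intervals.
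Properties of profiles for a finite monoid are definable in monadic
second-order logic. The proof of Theorem~\ref{thm:sound} then shows that the
definable functions are regular transductions, which is one half of the
commutative analogue in~\cite{PP}.

\subsection{Perspectives}

The construction of Pradic and Price gives more than Theorem~\ref{thm:main}:
it turns the terms of Lemma~\ref{lem:shape} into a planar reversible two-way
transducer in polynomial time. Our argument does not produce such a machine,
and makes no claim of efficiency. It also leaves open their question on terms
of type $\Str_\Sigma[\kappa]\to\Str_\Gamma$. Such a term may use its input
several times, so an output letter is no longer identified by one input
position and an occurrence $c$. It would be interesting to know whether the
erasure argument extends to tuples of positions.

\end{document}
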